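\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\bD}{\bm D}
\newcommand{\bE}{\bm E}
\newcommand{\bv}{\bm v}
\newcommand{\bb}{\bm b}
\newcommand{\bs}{\bm \sigma}
\newcommand{\BCE}{\mathrm{BCE}}
\newcommand{\BNE}{\mathrm{BNE}}
\newcommand{\COM}{\mathrm{COM}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\id}{\mathrm{id}}

\title{The Optimal Sample Complexity of Coordinating Bidders\\ in Non-Truthful Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

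\begin{document}
\maketitle

\begin{abstract}
A mediator who coordinates the bidders of a non-truthful auction needs to know their value distributions. Fu and Lin (2025) showed that, for $n$ bidders with independent values, $\tilde O(n/\eps^2)$ samples suffice to learn the set of strategic-form Bayes correlated equilibria (BCEs). They asked whether one can also learn communication equilibria, in which the mediator first elicits the bidders' values. We determine the sample complexity of both problems in the first-price auction up to constant factors, for every $n\ge 2$. For BCEs it is $\Theta\big((n+\log\frac1\delta)/\eps^2\big)$, and the same holds in the all-pay auction. For communication equilibria, learned up to their bid distributions and interim utilities, it is $\Theta\big(n/\eps^{5/2}+\log(\frac1\delta)/\eps^2\big)$. The latter upper bound holds for all bounded allocation and payment rules. Thus communication equilibria are learnable, but they need polynomially more samples than BCEs. The exponent $5/2$ arises because about $1/\sqrt\eps$ messages per bidder are enough to reproduce any equilibrium, and the mediator cannot avoid learning their probabilities.
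\end{abstract}

\section{Introduction}

In a first-price or all-pay auction, the right bid depends on what the other bidders do. A mediator, such as a platform that serves several advertisers, can coordinate the bidders through private recommendations, as long as each bidder is willing to follow them. That willingness depends on the distributions of the bidders' values, which the mediator may know only through samples.

Fu and Lin \cite{FL25} asked how many samples the mediator needs to learn the set of all \emph{strategic-form Bayes correlated equilibria} (BCEs). In such an equilibrium, the mediator recommends a bidding strategy to each bidder and never sees the values. For $n$ bidders with independent values in $[0,1]$, their main theorem states that
\begin{equation}\label{eq:FL}
O\Big(\frac{1}{\eps^2}\Big[n\log n\log\frac1\eps+\log\frac n\delta\Big]\Big)
\end{equation}
samples determine the monotone BCEs to accuracy $\eps$ with probability $1-\delta$.

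Two questions remain. First, is \eqref{eq:FL} optimal? Fu and Lin prove an $\Omega(n/\eps^2)$ lower bound for estimating the utilities of all monotone strategy profiles. It does not apply to learning equilibria, since a learner can ignore profiles that are far from equilibrium. Second, what if the mediator asks the bidders for their values before recommending bids? The resulting \emph{communication equilibria} \cite{Myerson82,Forges86} describe what a mediator can achieve by talking to the bidders. They need not be monotone, and their learnability is the first open problem listed in \cite{FL25}.

\paragraph{Overview of Our Contributions.}
We answer both questions with matching upper and lower bounds.
\begin{itemize}
\item \emph{BCEs.} The guarantee of \cite{FL25} holds with
\[
O\Big(\frac{n+\log(1/\delta)}{\eps^2}\Big)
\]
samples, for the same learner and the same auctions (Theorem~\ref{thm:bce-upper}). No algorithm can do better in the first-price or the all-pay auction (Theorem~\ref{thm:bce-lower}). In the first-price auction this is also the sample complexity of learning the Bayes Nash equilibria.

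\item \emph{Communication equilibria.} No finite sample suffices to recover this set literally. We therefore ask for a set of approximate equilibria that reproduces the outcome of every exact one, where an outcome consists of the distribution of the bids and every bidder's interim utility. In any auction,
\[
O\Big(\frac{n}{\eps^{5/2}}+\frac{\log(1/\delta)}{\eps^2}\Big)
\]
samples suffice (Theorem~\ref{thm:com-upper}). In the first-price auction this many are necessary, for every $n\ge2$ (Theorem~\ref{thm:com-lower}).
\end{itemize}
The gap between the two rates does not come from the change of definition. Under the second definition, all BCEs, monotone or not, are still learnable at the first rate (Corollary~\ref{cor:bce}).

\paragraph{Overview of Our Techniques.}
Against monotone opponents, a winning probability is an average of probabilities of orthants, and orthants have VC dimension $n$. We transfer the optimal VC bound to the empirical product distribution without loss. This gives the upper bound for BCEs.

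For communication equilibria, convexity takes the place of monotonicity. A bidder's best attainable utility is convex in her value, so it is nearly affine on each of $O(1/\sqrt\eps)$ dyadic intervals. The mediator only needs to know which interval contains each value. There are few enough dyadic partitions to learn the interval probabilities for all of them at once.

For each lower bound we construct many distributions such that no output is correct for two of them. Given two distributions, we build an exact equilibrium of the first in which a high-value bidder is just indifferent to a deviation. Under the second distribution that deviation becomes profitable. For communication equilibria, the learner may output a different mediator with a similar outcome. We show that any such mediator must still tie each winning bid to the winner's true value up to $O(\sqrt\eps)$, so it fails for the same reason.

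\subsection{Related Works}

\paragraph{Learning Equilibria from Value Samples.}
The closest works are \cite{FL25} and its predecessor \cite{FL20}, which treats Bayes Nash equilibria with the same bound \eqref{eq:FL}. We take from them the model and the reduction from equilibrium learning to utility estimation. Our lower bounds also follow theirs in using many bidders who are each rarely active. We know of no improvement of \eqref{eq:FL}, and of no earlier sample complexity bound for the set of communication equilibria. Fujii \cite{Fujii23} gives no-regret dynamics that find one communication equilibrium of a finite Bayesian game.

\paragraph{Learning Product Distributions.}
The empirical product distribution is analyzed in \cite{DHP16,CD17,GHTZ21,HMS26}. Lemma~\ref{lem:vc-product} uses the permutation argument of \cite[Lemma~4.3]{FL25}. We apply it to exponential moments, as Hoeffding \cite{Hoeffding63} did for U-statistics. Guo, Huang, Tang and Zhang \cite{GHTZ21} learn a product of $n$ distributions on $K$ points in total variation from $O(nK\log(1/\delta)/\eps^2)$ samples. Lemma~\ref{lem:cells} extends this to all dyadic partitions simultaneously. Rounding values to a grid and resampling within cells are familiar from multi-item mechanism design \cite{GW18,BCD20}. A grid of width $\eps$ would give a bound of order $n/\eps^3$ here.

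\paragraph{Communication in Auctions.}
See \cite{Forges06} for the various notions of correlated equilibrium under incomplete information, and \cite{MM07,LMS11,Pavlov13} for mediated bidding in first-price and all-pay auctions. Using a losing bid to keep the winner from bidding lower is a known device \cite{MM07}. Our all-pay construction adapts equilibria of Baye, Kovenock and de Vries \cite{BKV96}. Blumrosen, Nisan and Segal \cite{BNS07} show that optimal auctions lose $O(1/K^2)$ when bidders have $K$ messages. Lemma~\ref{lem:coarsen} is an analogue for equilibria of a fixed auction. Its bisection procedure is in the style of Birman and Solomjak \cite{BS67}.

\section{Preliminary: Auctions, BCE, and Communication Equilibrium}

\paragraph{Auctions.}
There are $n$ bidders with independent values $v_i\sim D_i$, and $\bD=\prod_iD_i$. The support of $D_i$ is $T_i\subseteq[0,1]$. For values in $[0,H]$, replace $\eps$ by $\eps/H$ throughout. Bids lie in $[0,1]$. An \emph{auction} specifies allocations $x_i(\bb)\in[0,1]$ and payments $p_i(\bb)\in[0,2]$, and the ex post utility of bidder $i$ is
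\[
U_i(v_i,\bb)=v_ix_i(\bb)-p_i(\bb).
\]
In a \emph{highest-bid auction}, the item goes to a uniformly random highest bidder, and $p_i(\bb)=x_i(\bb)f_i(b_i)+g_i(b_i)$ with $f_i,g_i\in[0,1]$. This class contains the auctions of \cite{FL25}. The first-price auction (FPA) has $p_i=x_ib_i$, and the all-pay auction (APA) has $p_i=b_i$. All strategies, deviations and mediators are assumed measurable.

\paragraph{Strategies and Equilibria.}
A strategy is a map $\sigma_i:T_i\to[0,1]$. It is \emph{monotone} if it is nondecreasing. Write
\[
u_i^{\bD}(v_i,b_i,\bs_{-i})=\E_{\bv_{-i}\sim\bD_{-i}}\big[U_i(v_i,b_i,\bs_{-i}(\bv_{-i}))\big].
\]

\begin{definition}[Bayes correlated equilibrium]
A distribution $Q$ over strategy profiles is an \emph{$\eps$-BCE} on $\bD$ if, for all $i$, all $v_i\in T_i$, and all maps $\phi$ from strategies to bids,
\[
\E_{\bs\sim Q}\big[u_i^{\bD}(v_i,\phi(\sigma_i),\bs_{-i})\big]\le \E_{\bs\sim Q}\big[u_i^{\bD}(v_i,\sigma_i(v_i),\bs_{-i})\big]+\eps .
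\]
If $Q$ is a point mass, it is an \emph{$\eps$-Bayes Nash equilibrium} ($\eps$-BNE).
\end{definition}

As in \cite{FL25}, $\BCE(\bD,\eps)$ denotes the set of $\eps$-BCEs supported on monotone profiles, and $\BNE(\bD,\eps)$ the set of monotone $\eps$-BNEs.

A \emph{mediator} $\pi$ maps each report profile $\bm r\in\prod_iT_i$ to a distribution over bid profiles. It draws $\bb\sim\pi(\bm r)$ and tells bidder $i$ only $b_i$. Suppose the others report truthfully and obey. If bidder $i$ has value $v_i$, reports $r_i$, and bids $\phi(b_i)$ when told $b_i$, she obtains
\[
u_i^{\bD,\pi}(v_i;r_i,\phi)=\E_{\bv_{-i}\sim\bD_{-i},\ \bb\sim\pi(r_i,\bv_{-i})}\big[U_i(v_i,\phi(b_i),\bb_{-i})\big].
\]
Her \emph{interim utility} is $u_i^{\bD,\pi}(v_i)=u_i^{\bD,\pi}(v_i;v_i,\id)$.

\begin{definition}[communication equilibrium]
A mediator $\pi$ is an \emph{$\eps$-communication equilibrium} on $\bD$ if $u_i^{\bD,\pi}(v_i;r_i,\phi)\le u_i^{\bD,\pi}(v_i)+\eps$ for all $i$, all $v_i,r_i\in T_i$, and all $\phi:[0,1]\to[0,1]$.
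\end{definition}

An equilibrium is \emph{exact} if $\eps=0$. A BCE $Q$ induces the mediator that draws $\bs\sim Q$ and recommends $\bs(\bm r)$, so the next definition applies to BCEs too.

\begin{definition}[equivalence]
Mediators $\pi$ and $\pi'$ are \emph{$\eps$-equivalent} on $\bD$ if
\begin{itemize}
\item the distributions of $\bb$ that they induce when $\bv\sim\bD$ are within total variation distance $\eps$, and
\item $|u_i^{\bD,\pi}(v_i)-u_i^{\bD,\pi'}(v_i)|\le\eps$ for all $i$ and $v_i\in T_i$.
\end{itemize}
\end{definition}

Equivalent mediators look alike to the auctioneer, and in particular they raise nearly the same revenue. They are also worth nearly the same to every type of every bidder.

\paragraph{Our goal:}
A learner knows the auction and the type spaces $T_i$.\footnote{Except in Proposition~\ref{prop:rearrange} and its use in Corollary~\ref{cor:bce}, the upper bounds allow $T_i$ to be any known set containing the support, such as $[0,1]$.} It receives $m$ independent samples from $\bD$ and outputs a set $\mathcal C$.

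\begin{definition}[learning equilibria]\label{def:learn}
Each condition below is required to hold with probability at least $1-\delta$, for every $\bD$.
\begin{itemize}
\item The learner \emph{$(\eps,\delta)$-learns the BCEs} if $\BCE(\bD,0)\subseteq\mathcal C\subseteq\BCE(\bD,\eps)$. The definition for BNEs is analogous.
\item The learner \emph{$(\eps,\delta)$-learns the communication equilibria up to equivalence} if every member of $\mathcal C$ is an $\eps$-communication equilibrium on $\bD$, and every exact communication equilibrium on $\bD$ is $\eps$-equivalent on $\bD$ to a member of $\mathcal C$. The definition for BCEs, monotone or not, is analogous.
\end{itemize}
\end{definition}

These definitions ask only for the exact equilibria, which makes the lower bounds stronger. Theorems~\ref{thm:bce-upper} and~\ref{thm:com-upper} also recover approximate equilibria.

Let $E_i$ be the uniform distribution on the $m$ sampled values of bidder $i$. The \emph{empirical product distribution} is $\bE=\prod_iE_i$. Incentive constraints on $\bE$ are imposed for all types in $T_i$. Throughout, $\eps,\delta\in(0,1)$, and $C$ is a sufficiently large absolute constant.

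\section{Sample Complexity of Estimating Utility}

We first show that $\bE$ gives accurate utilities against all monotone strategies, with no logarithmic overhead.

\begin{theorem}[Utility estimation]\label{thm:utility}
Consider a highest-bid auction and let $m\ge C(n+\log\frac1\delta)/\eps^2$. With probability at least $1-\delta$, for all $i$, all $v_i,b_i\in[0,1]$, and all monotone $\bs_{-i}$,
\[
\big|u_i^{\bD}(v_i,b_i,\bs_{-i})-u_i^{\bE}(v_i,b_i,\bs_{-i})\big|\le\eps .
\]
\end{theorem}

\subsection{VC Dimension and the Proof of Theorem~\ref{thm:utility}}

We use the following standard fact \cite[Chapters 2--4]{DL01}. Let $\mathcal A$ be a class of sets of VC dimension at most $d$, where $d\ge1$. Let $P_m$ be the empirical distribution of $m$ independent samples from $P$, and let $Z=\sup_{A\in\mathcal A}|P_m(A)-P(A)|$. Then, for an absolute constant $C_0$ and all $\lambda>0$,
\begin{equation}\label{eq:vc}
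\E[Z]\le C_0\sqrt{d/m},\qquad \E\big[e^{\lambda(Z-\E Z)}\big]\le e^{\lambda^2/(8m)} .
\end{equation}
The second inequality is the bounded differences inequality. For the classes we use, the supremum can be restricted to a countable subclass, so it is measurable.

\begin{lemma}\label{lem:vc-product}
Let $\mathcal A$ be a class of subsets of $[0,1]^n$ of VC dimension at most $d$. For every $t>0$,
\[
\Pr\Big[\sup_{A\in\mathcal A}|\bE(A)-\bD(A)|>C_0\sqrt{d/m}+t\Big]\le e^{-2mt^2}.
\]
\end{lemma}

\begin{proof}
Let $\bv^{(1)},\dots,\bv^{(m)}$ be the samples, and let $\tau=(\tau_1,\dots,\tau_n)$ be independent uniform permutations of $[m]$. Let $P^\tau$ be the empirical distribution of the $m$ vectors $(v_1^{(\tau_1(k))},\dots,v_n^{(\tau_n(k))})$, $k\in[m]$. Put $Z^\tau=\sup_A|P^\tau(A)-\bD(A)|$.

For fixed $\tau$, these vectors are independent samples from $\bD$, so \eqref{eq:vc} applies to $Z^\tau$. For fixed samples, $\bE=\E_\tau[P^\tau]$, so $W:=\sup_A|\bE(A)-\bD(A)|\le\E_\tau[Z^\tau]$. By Jensen's inequality,
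\[
\E\big[e^{\lambda W}\big]\le\E_\tau\E\big[e^{\lambda Z^\tau}\big]\le\exp\Big(\lambda C_0\sqrt{d/m}+\frac{\lambda^2}{8m}\Big).
\]
Markov's inequality with $\lambda=4mt$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:utility}]
An \emph{orthant} is a product of $n$ downward closed subsets of $[0,1]$. Orthants have VC dimension at most $n$. Indeed, among $n+1$ points choose one maximizer of each coordinate. An orthant that contains the chosen points contains all $n+1$. By Lemma~\ref{lem:vc-product}, with probability at least $1-\delta$, we have $|\bE(A)-\bD(A)|\le\eps$ for all orthants $A$.

Implement tie-breaking by a uniformly random priority order $\omega$. Given $\omega$, bidder $i$ wins exactly when $\sigma_j(v_j)<b_i$ for all $j$ ahead of her and $\sigma_j(v_j)\le b_i$ for all $j$ behind her. By monotonicity, this event agrees on $\prod_jT_j$ with an orthant $A_\omega$. Hence
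\[
u_i^{\bD}(v_i,b_i,\bs_{-i})-u_i^{\bE}(v_i,b_i,\bs_{-i})=(v_i-f_i(b_i))\cdot\E_\omega\big[\bD(A_\omega)-\bE(A_\omega)\big],
\]
and $|v_i-f_i(b_i)|\le1$.
\end{proof}

\section{Sample Complexity of Learning BCE}

\subsection{Upper Bound of Sample Complexity of Learning BCE}

\begin{theorem}[Learning BCE from samples]\label{thm:bce-upper}
Consider a highest-bid auction and let $m\ge C(n+\log\frac1\delta)/\eps^2$. With probability at least $1-\delta$, for all $\eps'\ge0$,
\[
\BCE(\bE,\eps')\subseteq\BCE(\bD,\eps'+\eps)\quad\text{and}\quad\BCE(\bD,\eps')\subseteq\BCE(\bE,\eps'+\eps).
\]
The same inclusions hold for $\BNE$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:utility} with accuracy $\eps/2$. For monotone $Q$, each side of each incentive constraint changes by at most $\eps/2$ when $\bD$ and $\bE$ are exchanged.
\end{proof}

Fu and Lin show that exact BCEs are monotone except at types that never win. To compare BCEs with communication equilibria, we need a reduction to monotone BCEs that also preserves the losing bids.

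\begin{proposition}\label{prop:rearrange}
Let $Q$ be any exact BCE of a highest-bid auction on $\bD$, and let $\eta>0$. Then some $Q^*\in\BCE(\bD,\eta)$ is $\eta$-equivalent to $Q$ on $\bD$.
\end{proposition}

\begin{proof}
For each $i$, take a finite $(\eta/2)$-net of $T_i$ and assign each type to its nearest net point, breaking ties downward. This splits $T_i$ into consecutive cells $I_1<I_2<\cdots$ of diameter at most $\eta$. Each cell has positive probability because $T_i$ is the support. Split $(0,1)$ into consecutive intervals $J_1<J_2<\cdots$ of lengths $D_i(I_k)$. The quantile function $\nu$ of $D_i$ maps the interior of $J_k$ into $I_k$. Let $\beta_{\sigma_i}$ be the quantile function of $\sigma_i(v_i)$ for $v_i\sim D_i$.

To sample from $Q^*$, draw $\bs\sim Q$ and independent uniform points $t_{ik}\in J_k$. Recommend the strategy equal to $\beta_{\sigma_i}(t_{ik})$ on $I_k$, which is monotone. Given $\bs$, the bids are independent and have the same distributions as before. So the bid distribution is unchanged.

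Fix $i$ and put
\[
W(v)=\sup_\phi\E_Q\big[u_i^{\bD}(v,\phi(\sigma_i),\bs_{-i})\big],\qquad
w(v,t)=\E_Q\big[u_i^{\bD}(v,\beta_{\sigma_i}(t),\bs_{-i})\big]\le W(v).
\]
Since $Q$ is exact, $W$ is the interim utility under $Q$. Any behavior of bidder $i$ under $Q^*$ earns the same as a randomized deviation under $Q$, and hence at most $W(v)$.

For fixed $\bs$, we have $u_i^{\bD}(v,b,\bs_{-i})=v\,x(b)-p(b)$ with $x$ nondecreasing. Among couplings of a value and a bid with given marginals, the increasing one maximizes $\E[v\,x(b)]$, by the rearrangement inequality. Averaging over $\bs$ gives
\[
\int_0^1w(\nu(t),t)\,dt\ \ge\ \E_{v\sim D_i}[W(v)]=\int_0^1W(\nu(t))\,dt .
\]
Thus $w(\nu(t),t)=W(\nu(t))$ for almost every $t$. Both $W$ and $w(\cdot,t)$ are nondecreasing and $1$-Lipschitz, so their difference is $1$-Lipschitz. Hence $w(v,t)\ge W(v)-\eta$ for all $v\in I_k$ and almost all $t\in J_k$. Averaging over $t\in J_k$, obedience under $Q^*$ earns at least $W(v)-\eta$.
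\end{proof}

\begin{corollary}\label{cor:bce}
In a highest-bid auction, $O((n+\log\frac1\delta)/\eps^2)$ samples suffice to $(\eps,\delta)$-learn the BCEs and the BNEs. They also suffice to $(\eps,\delta)$-learn all BCEs, monotone or not, up to equivalence.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bce-upper} with accuracy $\eps/3$. The set $\BCE(\bE,2\eps/3)$ lies between $\BCE(\bD,\eps/3)$ and $\BCE(\bD,\eps)$, and likewise for BNEs. For the last statement, use Proposition~\ref{prop:rearrange} with $\eta=\eps/3$.
\end{proof}

\subsection{Lower Bound of Sample Complexity of Learning BCE}

\begin{theorem}\label{thm:bce-lower}
Let $n\ge2$, $\eps\le\frac1{100}$ and $\delta\le\frac18$. In both FPA and APA, every learner that $(\eps,\delta)$-learns the BCEs needs $\Omega((n+\log\frac1\delta)/\eps^2)$ samples. In FPA the same holds for BNEs.
\end{theorem}

The proof is in Appendix~\ref{app:bce}. It uses one strong bidder and $n-1$ weak bidders, each of whom has a positive value with probability $(1\pm\Theta(\eps))/(2(n-1))$. Any large set of weak bidders can supply the competition that keeps the strong bidder from lowering her bid. To know which sets supply enough, the learner must know most of the signs.

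Both of our lower bounds use the following form of a standard testing argument. An output is \emph{correct} for $\bD$ if it meets the relevant condition of Definition~\ref{def:learn}.

\begin{lemma}\label{lem:testing}
Let $\{\bD^z\}_{z\in\{\pm1\}^d}$ satisfy $\KL(\bD^z\|\bD^{z'})\le\kappa$ for all $z,z'$. Suppose no output is correct for both $\bD^z$ and $\bD^{z'}$ when $z$ and $z'$ differ in at least $d/4$ coordinates. If a learner is correct with probability at least $1-\delta\ge\frac78$ on every $\bD^z$, then $m\ge(d+\ln\frac1\delta)/(22\kappa)$.
\end{lemma}

\begin{proof}
We use two inequalities from \cite[Chapter 2]{Tsybakov09}. The learner distinguishes $\bD^z$ from $\bD^{-z}$ with error at most $\delta$ under each. The Bretagnolle--Huber inequality gives $2\delta\ge\frac12e^{-m\kappa}$, so $m\kappa\ge\max\{\ln2,\frac13\ln\frac1\delta\}$.

By Hoeffding's inequality, at most an $e^{-d/8}$ fraction of the cube lies at distance less than $d/4$ from a given point. A greedy choice therefore gives at least $e^{d/8}$ points at pairwise distance at least $d/4$. A correct output identifies the true point among them. Fano's inequality gives $\frac78\cdot\frac d8\le m\kappa+\ln2\le2m\kappa$. Thus $d\le19m\kappa$ and $\ln\frac1\delta\le3m\kappa$.
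\end{proof}

\section{Sample Complexity of Learning Communication Equilibrium}

\subsection{Upper Bound of Sample Complexity of Learning Communication Equilibrium}

In this subsection the auction is arbitrary. A \emph{dyadic partition} is obtained from $[0,1]$ by finitely many bisections. Its cells are half-open intervals, except that the last is closed.

\begin{definition}
A mediator is \emph{$K$-simple} if each bidder $i$ has a dyadic partition with at most $K$ cells such that $\pi(\bm r)$ depends on $r_i$ only through its cell. The set of $K$-simple $\eps$-communication equilibria on $\bD$ is denoted by $\COM_K(\bD,\eps)$.
\end{definition}

The partitions may differ from one mediator to another.

\begin{theorem}[Learning communication equilibria from samples]\label{thm:com-upper}
Consider any auction. Let $K=\lceil8/\sqrt\eps\rceil$ and
\[
m\ge C\Big(\frac{n}{\eps^{5/2}}+\frac{\log(1/\delta)}{\eps^2}\Big).
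\]
With probability at least $1-\delta$, the following hold for all $\eps'\ge0$.
\begin{enumerate}
\item $\COM_K(\bE,\eps')\subseteq\COM_K(\bD,\eps'+\eps)$ and $\COM_K(\bD,\eps')\subseteq\COM_K(\bE,\eps'+\eps)$.
\item Every $\eps'$-communication equilibrium on $\bD$ is $(2\eps'+\eps)$-equivalent on $\bD$ to a member of $\COM_K(\bE,2\eps'+2\eps)$. The two have exactly the same bid distribution on $\bD$.
\item For every $K$-simple mediator, the bid distributions on $\bE$ and $\bD$ are within total variation distance $\eps$, and the interim utilities are within $\eps$.
\end{enumerate}
\end{theorem}

Applying the theorem with accuracy $\eps/3$ and outputting $\COM_K(\bE,2\eps/3)$ therefore $(\eps,\delta)$-learns the communication equilibria up to equivalence. By the third part, the learner also knows the outcome of each mediator it outputs, and can choose among them.

The proof has two steps. The first shows that simple mediators lose little.

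\begin{lemma}\label{lem:coarsen}
Let $\pi$ be an $\eps'$-communication equilibrium on $\bD$, let $\eta\in(0,1)$, and let $K\ge8/\sqrt\eta$. Then some $\bar\pi\in\COM_K(\bD,2\eps'+\eta)$ has the same bid distribution as $\pi$ and is $(2\eps'+\eta)$-equivalent to $\pi$ on $\bD$.
\end{lemma}

\begin{proof}
Fix $i$ and abbreviate $u=u_i^{\bD,\pi}$. The formula for $u(v;r,\phi)$ makes sense for every real $v$, and is affine in $v$ with slope in $[0,1]$. So
\[
V(v)=\sup_{r\in T_i,\ \phi}u(v;r,\phi)
\]
is a finite convex function on $\mathbb R$, whose right derivative $V'$ takes values in $[0,1]$.

For a dyadic interval $I$ with endpoints $a$ and $a+h$, put $\Delta(I)=V'(a+2h)-V'(a-h)$. Start from $[0,1]$ and keep bisecting any interval with $h\,\Delta(I)>\eta$. The values $\Delta(I)$ of all dyadic intervals of length $h=2^{-l}$ sum to at most $3$. So the number of bisections is at most
\[
\sum_{l\ge0}\min\Big\{2^l,\ \frac{3}{\eta2^l}\Big\}\le4\sqrt{3/\eta}<\frac7{\sqrt\eta}.
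\]
The resulting partition has at most $8/\sqrt\eta$ cells.

Let $r,v\in T_i$ lie in the same cell $I$. The function $R(y)=V(y)-u(y;r,\id)$ is nonnegative on $\mathbb R$, and $R(r)\le\eps'$. Both $v$ and its reflection $v^*=2r-v$ lie in $[a-h,a+2h]$. Since $u(\cdot\,;r,\id)$ is affine,
\begin{equation}\label{eq:reflect}
R(v)\le R(v)+R(v^*)=2R(r)+\big[V(v)+V(v^*)-2V(r)\big]\le2\eps'+h\,\Delta(I)\le2\eps'+\eta .
\end{equation}

Build such a partition for every bidder. The mediator $\bar\pi$ replaces each report $r_i$ by an independent draw $\tilde r_i$ from $D_i$ conditioned on the cell of $r_i$, and then runs $\pi$. If the cell has probability zero, $\tilde r_i$ is a fixed element of $T_i$ in it. This mediator is $K$-simple. If $r_j\sim D_j$ then $\tilde r_j\sim D_j$. So the bid distribution is unchanged, and
\[
u_i^{\bD,\bar\pi}(v;r_i,\phi)=\E_{\tilde r_i}\big[u(v;\tilde r_i,\phi)\big]\le V(v).
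\]
By \eqref{eq:reflect}, $u_i^{\bD,\bar\pi}(v)\ge V(v)-2\eps'-\eta$. Since also $V(v)-\eps'\le u_i^{\bD,\pi}(v)\le V(v)$, the lemma follows.
\end{proof}

The second step shows that all simple mediators can be evaluated from one sample. Given one partition per bidder, the \emph{cell profile} of $\bv$ lists the cells that contain $v_1,\dots,v_n$.

\begin{lemma}\label{lem:cells}
Let $m\ge C(nK+\log\frac1\delta)/\eps^2$. With probability at least $1-\delta$, for every choice of $n$ dyadic partitions with at most $K$ cells each, the distributions of the cell profile under $\bD$ and $\bE$ are within total variation distance $\eps$.
\end{lemma}

\begin{proof}
Fix the partitions. The functions $\sum_j\gamma_j(v_j)$, with each $\gamma_j$ constant on the cells of bidder $j$, form a vector space of dimension at most $nK$. Hence the class $\mathcal A$ of sets $\{\bv:\sum_j\gamma_j(v_j)>0\}$ has VC dimension at most $nK$ \cite[Chapter 4]{DL01}.

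The total variation distance equals $\bE(A)-\bD(A)$, where $A$ is the union of the cell profiles that are more likely under $\bE$ than under $\bD$. Almost surely, $E_j(I)>0$ implies $D_j(I)>0$ for every cell $I$. In that case $A\in\mathcal A$: take $\gamma_j=\ln(E_j(I)/D_j(I))$ on cells with $E_j(I)>0$, and a sufficiently negative constant on the others. By Lemma~\ref{lem:vc-product}, the distance exceeds $C_0\sqrt{nK/m}+\eps/2$ with probability at most $e^{-m\eps^2/2}$.

Dyadic partitions with at most $K$ cells correspond to full binary trees with at most $K$ leaves, and there are at most $4^K$ of those. A union bound over the at most $4^{nK}$ choices finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:com-upper}]
Apply Lemma~\ref{lem:cells} with accuracy $\eps/6$. A $K$-simple mediator sees only the cell profile, and $U_i\in[-2,1]$. So its bid distribution changes by at most $\eps/6$ when $\bD$ is replaced by $\bE$. Every quantity $u_i^{\bD,\pi}(v_i;r_i,\phi)$ changes by at most $\eps/2$. This proves parts 1 and 3. Part 2 follows from part 1 and Lemma~\ref{lem:coarsen} with $\eta=\eps$.
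\end{proof}

\subsection{Lower Bound of Sample Complexity of Learning Communication Equilibrium}

\begin{theorem}\label{thm:com-lower}
There is an absolute constant $\eps_0>0$ such that the following holds in FPA for all $n\ge2$, $\eps\le\eps_0$ and $\delta\le\frac18$. Every learner that $(\eps,\delta)$-learns the communication equilibria up to equivalence needs
\[
\Omega\Big(\frac{n}{\eps^{5/2}}+\frac{\log(1/\delta)}{\eps^2}\Big)
\]
samples. If the output must contain the exact communication equilibria themselves, then no finite number of samples suffices.
\end{theorem}

The learner here may output arbitrary mediators, simple or not. The proof is in Appendix~\ref{app:com}. Each weak bidder's density now hides $\Theta(1/\sqrt\eps)$ signs. In equilibrium she bids half her value, and the recommendation to the strong bidder depends on that value in an oscillating way. A learner might try to protect itself by recommending bids that do not track the true values. The identity
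\[
\frac1{4b}-\frac{v-b}{v^2}=\frac{(v-2b)^2}{4bv^2}
\]
rules this out. Summed over winning weak bidders, the first term on the left is determined by the bid distribution and the second by the interim utilities. So in any equivalent mediator, the expectation of $(v-2b)^2$ over such winners is $O(\eps)$.

\section{Discussion}

In the first-price auction, learning BCEs takes $\Theta(n/\eps^2)$ samples at constant confidence, and learning communication equilibria takes $\Theta(n/\eps^{5/2})$. Several questions remain.
\begin{itemize}
\item \emph{Payoffs only.} Theorem~\ref{thm:com-lower} uses both parts of our notion of equivalence. If only the interim utilities have to be reproduced, Theorem~\ref{thm:com-upper} still applies, but we do not know whether it is tight.
\item \emph{Other auctions.} The equilibrium behind Theorem~\ref{thm:com-lower} has a bidder with value zero place a positive bid that is sure to lose. We do not know whether the exponent $5/2$ persists in the all-pay auction, or when overbidding is forbidden.
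\item \emph{Correlated and multi-dimensional values.} Our upper bounds use independent, one-dimensional values. The questions raised in \cite{FL25} about relaxing these assumptions remain open.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:bce-lower}}\label{app:bce}

Let $N=n-1$, $c=\frac1{20}$ and $\alpha=50\eps\le\frac12$. Bidder $n$ is \emph{strong} and always has value $1$. The other bidders are \emph{weak}. For $z\in\{\pm1\}^N$, weak bidder $j$ is \emph{active} under $\bD^z$ with probability $q_j=(1+\alpha z_j)/(2N)$, and otherwise has value $0$. An active bidder's value is uniform on $[0,c]$ in FPA, and equals $c$ in APA. Since $\frac1{4N}\le q_j\le\frac34$, bounding KL divergence by $\chi^2$ divergence gives
\[
\KL(\bD^z\|\bD^{z'})\le\sum_j\frac{(q_j-q_j')^2}{q_j'(1-q_j')}\le16\alpha^2 .
\]

Let $z$ and $z'$ differ in at least $N/4$ coordinates. By Lemma~\ref{lem:testing}, it suffices to find an exact monotone equilibrium on one of $\bD^z,\bD^{z'}$ that is not an $\eps$-BCE on the other.

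After possibly exchanging $z$ and $z'$, the set $S=\{j:z_j=1,\ z_j'=-1\}$ has size $k\ge N/8$. Its members are active with probability $q^+=(1+\alpha)/(2N)$ under $\bD^z$. Under $\bD^{z'}$ they are active with probability $\lambda q^+$, where $\lambda=\frac{1-\alpha}{1+\alpha}\le1-\alpha$.

Define $y_0$ by $(1-y_0)^k=1-c$. Then $ky_0\ge c$. Also $y_0<q^+$, because $kq^+\ge\frac1{16}$ and $e^{-1/16}<1-c$. For $y\in[0,y_0]$, put $\Delta(y)=(1-\lambda y)^k-(1-y)^k$. The mean value theorem gives
\begin{equation}\label{eq:mvt}
(1-c)\,k(1-\lambda)y\ \le\ \Delta(y)\ \le\ k(1-\lambda)y,
\end{equation}
and we note that $k(1-\lambda)y_0\ge\alpha c$. In both constructions below, weak bidders outside $S$ always bid $0$.

\paragraph{First-price auction.}
Let $\tau=c(1-y_0/q^+)$, so that $\Pr_{\bD^z}[v_j>\tau]=y_0$ for $j\in S$. Bidder $j\in S$ bids $v_j$ if $v_j>\tau$, and $0$ otherwise. The strong bidder bids $c$.

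This is an exact monotone BNE on $\bD^z$. Weak bidders earn $0$ and cannot earn more. The strong bidder earns $1-c$, and higher bids earn less. A bid $b\le\tau$ wins with probability at most $(1-y_0)^k=1-c$. A bid $b=c(1-s)\in(\tau,c)$ earns
\[
(1-c+cs)(1-q^+s)^k\le(1-c)\,e^{s/19}e^{-s/16}\le1-c .
\]

On $\bD^{z'}$ the bid $c$ still earns $1-c$, while every bid in $(0,\tau]$ wins with probability $1-c+\Delta(y_0)$. As the bid tends to $0$, the gain from deviating tends to $\Delta(y_0)\ge\alpha c(1-c)>\eps$.

\paragraph{All-pay auction.}
For $b\in[0,c]$, let
\[
y(b)=1-(1-c+b)^{1/k},\qquad G(b)=\frac bc\,(1-c+b)^{-(k-1)/k}.
\]
The function $y$ is convex and decreases from $y_0$ to $0$. The function $G$ increases continuously from $0$ to $1$. Bidders with value $0$ bid $0$. A bidder $j\in S$ with value $c$ bids in $[0,c]$, and her bid exceeds $b$ with probability $y(b)/q^+$. The strong bidder's bid has distribution function $G$. All choices are independent. This defines a distribution $Q$ over monotone profiles.

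On $\bD^z$ the highest weak bid has distribution function $1-c+b$. So the strong bidder earns $1-c$ from every bid in $(0,c]$, and no more from any other bid. A weak bid $b\le c$ wins with probability $b/c$ if $j\in S$, and with probability at most $b/c$ otherwise. So weak bidders earn $0$ and cannot earn more. Hence $Q\in\BCE(\bD^z,0)$.

On $\bD^{z'}$ the strong bidder earns $1-c+\Delta(y(b))$ from a bid $b\in(0,c]$. Since $G(b)\le b/(c(1-c))$, her mean bid is at least $c(1-c)/2$. Convexity gives $y(b)\le y_0(1-b/c)$, so $\E_{b\sim G}[y(b)]\le y_0(1+c)/2$. By \eqref{eq:mvt}, her gain from deviating to a bid that tends to $0$ tends to
\[
\Delta(y_0)-\E_{b\sim G}\big[\Delta(y(b))\big]\ \ge\ k(1-\lambda)y_0\Big(1-c-\frac{1+c}2\Big)\ \ge\ \frac{\alpha c(1-3c)}2\ >\ \eps .
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:com-lower}}\label{app:com}

Let $N=n-1$, $q=\frac1{200}$, $I=[\frac38,\frac12]$ and $J=[\frac3{16},\frac14]$. The parameters $\alpha\le\frac16$ and $K\ge1$ will be chosen at the end. Bidder $n$ is strong, with $T_n=\{1\}$. Each weak bidder $j\le N$ has $T_j=\{0\}\cup I$. A value or report in $I$ is called \emph{active}.

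Divide $I$ into $2K$ equal \emph{slots}. For $z\in\{\pm1\}^{N\times K}$, let $\psi_j^z:I\to\{\pm1\}$ equal $z_{jk}$ on slot $2k-1$ and $-z_{jk}$ on slot $2k$. Under $\bD^z$, bidder $j$ is active with probability $q/N$, and her value then has density $8(1+\alpha\psi_j^z)$ on $I$.

Fix $z,z'$ and write $\bD,\bD',\psi_j,\psi_j'$ for the corresponding objects. The likelihood ratio of $\bD'$ to $\bD$ is $L(\bv)=\prod_{j\le N}\ell_j(v_j)$, where $\ell_j(0)=1$ and $\ell_j=(1+\alpha\psi_j')/(1+\alpha\psi_j)$ on $I$. Since $|\ell_j-1|\le3\alpha$,
\begin{equation}\label{eq:chi}
\KL(\bD'\|\bD)\le\E_{\bD}\big[(L-1)^2\big]\le\Big(1+\frac{9q\alpha^2}N\Big)^N-1\le\alpha^2 .
\end{equation}
From now on, assume that $z$ and $z'$ differ in at least $NK/4$ coordinates. We show that no output is correct for both $\bD$ and $\bD'$.

\subsection{An Exact Equilibrium on $\bD$}

Let $\rho=(1-q/N)^{N-1}\ge1-q$. The probabilities that no bidder and that exactly one bidder is active are $w_0=(1-q/N)^N\ge1-q$ and $w_1=q\rho\le w_0/199$. Define
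\[
\theta_j=\frac{3+\psi_j'}4\in\Big\{\frac12,1\Big\},\qquad
s=\frac{w_1}{8N}\sum_{j\le N}\int_I\theta_j\cdot8(1+\alpha\psi_j)\,dv\le\frac{w_1}8,\qquad
a=\frac{4s}{w_0}\le\frac1{32}.
\]
The mediator $\pi$ recommends to the strong bidder a random bid $B$ with the following distribution.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
active reports & $\Pr[B=\frac1{16}]$ & $\Pr[B=\frac18]$ & density on $(\frac18,\frac12)$ & $\Pr[B=\frac12]$\\ \hline
none & $a$ & $\frac1{32}$ & $\frac12$ & $\frac{25}{32}-a$\\
only $r_j$ & $\frac18\theta_j(r_j)$ & $\frac14-\frac18\theta_j(r_j)$ & $2$ & $0$\\
two or more & $0$ & $0$ & $0$ & $1$
\end{tabular}
\end{center}
Weak bidder $j$ is told to bid $r_j/2$, with one exception. If no report is active, bidder $1$ is told to bid $BY$, where $Y$ is independent and uniform on $[\frac12,1]$. This bid loses almost surely.

\begin{claim}\label{cl:equilibrium}
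The mediator $\pi$ is an exact communication equilibrium on $\bD$. When told to bid $\frac1{16}$, the strong bidder is indifferent between $\frac1{16}$ and $\frac14$.
\end{claim}

\begin{proof}
\emph{Weak bidders.} Let $b<\frac12$. In the first row of the table, $\Pr[B\le b]\le b/2$. In the second row, $\Pr[B\le b]\le2b$, with equality for $b\ge\frac18$. In the third row, $\Pr[B\le b]=0$.

Consider a weak bidder with value $v$. Truthful and obedient play earns her $\rho v^2/2$, and bids of $\frac12$ or more earn nothing positive. After an active report, her recommendation carries no information, and a bid $b<\frac12$ wins with probability at most $2\rho b$. She then earns at most $\max_b2\rho b(v-b)=\rho v^2/2$. After the report $0$, she must still pay at least $B$ to win. She then earns at most
\[
\E\big[(v-B)_+\big]=\int_0^v\Pr[B\le b]\,db\le\frac{\rho v^2}4+(1-\rho)v^2\le\frac{\rho v^2}2 .
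\]

\emph{The strong bidder.} Fix a recommendation $B$. Let $A_0$ be the probability that $B$ is recommended and no bidder is active. Let $A_1$ be the probability that $B$ is recommended and some bidder is active. For $B\in(\frac18,\frac12)$, use densities in $B$ instead. These weights are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccc}
 & $B=\frac1{16}$ & $B=\frac18$ & $B\in(\frac18,\frac12)$ & $B=\frac12$\\ \hline
$A_0$ & $4s$ & $w_0/32$ & $w_0/2$ & $\ge3w_0/4$\\
$A_1$ & $s$ & $\le w_1/4$ & $2w_1$ & $\le q$
\end{tabular}
\end{center}
In every case $A_1\le A_0$.

Suppose she lowers her bid by $t\in(0,B]$. If some bidder is active, she gains at most $t$. If none is, she wins with probability $(1-2t/B)_+$, and her expected loss is
\[
(1-B)-(1-B+t)(1-2t/B)_+\ \ge\ t,
\]
where we used $B\le\frac12$. So lowering the bid does not help.

If $B\ge\frac14$, she already wins almost surely, so raising the bid does not help either. If $B<\frac14$, a bid $b\ge B$ earns, up to normalization,
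\[
\Phi(b)=(1-b)\Big(A_0+\int_0^bh\Big).
\]
Here $h$ is the density of the single active bidder's bid, jointly with the recommendation $B$. It is supported on $J$. Given that a bidder is active, the density of her bid on $J$ lies between $16\cdot\frac56$ and $16\cdot\frac76$.

For $B=\frac18$ we get $h\le5w_1\le A_0$. For $B\in(\frac18,\frac14)$ we get $h\le38w_1\le A_0$. In both cases $\Phi'\le h-A_0\le0$ almost everywhere.

For $B=\frac1{16}$ we have $\int h=s$, and on $J$,
\[
h\ge\frac{w_1}8\cdot\frac12\cdot16\cdot\frac56\ge\frac{20}3s .
\]
So $\Phi'\ge-5s+\frac34\cdot\frac{20}3s=0$ almost everywhere on $J$, while $\Phi$ decreases outside $J$. Its maximum is therefore at $\frac1{16}$ or at $\frac14$. Finally, $\Phi(\frac1{16})=\frac{15}4s=\Phi(\frac14)$.
\end{proof}

Let $P$ be the distribution of $(\bv,\bb)$ when $\bv\sim\bD$ and $\bb\sim\pi(\bv)$. The strong bidder's gain from replacing the recommendation $\frac1{16}$ by $\frac14$ is
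\[
\Gamma(\bb)=\ind\big[b_n=\tfrac1{16}\big]\cdot\big(U_n(1,\tfrac14,\bb_{-n})-U_n(1,\bb)\big)\in[-1,1].
\]
By Claim~\ref{cl:equilibrium}, $\E_P[\Gamma]=0$.

Call $\bb$ \emph{regular} if $b_n=\frac1{16}$ and one of the following holds:
\begin{itemize}
\item[(i)] all weak bids are below $\frac1{16}$;
\item[(ii)] one weak bid $b_j$ lies in $J$, and the other weak bids are $0$.
\end{itemize}
Let $\Lambda(\bb)=\ell_j(2b_j)-1$ in case (ii), and $\Lambda(\bb)=0$ for all other bid profiles. Then $|\Lambda|\le3\alpha$. Under $P$, almost surely, $b_n=\frac1{16}$ implies that $\bb$ is regular and that $L(\bv)-1=\Lambda(\bb)$.

In case (ii), $\Gamma=\frac34$ almost surely under $P$. Also $\int_I8\theta_j(\psi_j'-\psi_j)\,dv$ equals half the fraction of indices $k$ with $z_{jk}\ne z'_{jk}$. Hence
\begin{equation}\label{eq:signal}
\E_P[\Gamma\Lambda]=\frac34\cdot\frac{w_1\alpha}{8N}\sum_{j\le N}\int_I8\theta_j(\psi_j'-\psi_j)\,dv\ \ge\ \frac{3w_1\alpha}{256}\ \ge\ c_0\alpha,\qquad c_0:=\frac1{20000}.
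\end{equation}

\subsection{Equivalent Mediators Track the Values}

Let $\pi'$ be any $\eps$-communication equilibrium on $\bD$ that is $\eps$-equivalent to $\pi$ on $\bD$. Let $P'$ be the distribution of $(\bv,\bb)$ when $\bv\sim\bD$ and $\bb\sim\pi'(\bv)$.

\begin{claim}\label{cl:rigid}
The event $\mathcal B=\{b_n=\frac1{16}\text{ and }L(\bv)-1\ne\Lambda(\bb)\}$ satisfies
\[
P'(\mathcal B)\le19\eps+6(K^2\eps)^{1/3}.
\]
\end{claim}

\begin{proof}
The event $\mathcal B$ is contained in the union of three events.
\begin{itemize}
\item $\mathcal B_1$: $b_n=\frac1{16}$ and $\bb$ is not regular.
\item $\mathcal B_2$: $\bb$ is regular and some active bidder is told to bid below $\frac1{16}$.
\item $\mathcal B_3$: $\bb$ is regular of type (ii), and $v_j$ is not in the slot of $2b_j$.
\end{itemize}
The event $\mathcal B_1$ depends only on the bids and has $P$-probability zero, so $P'(\mathcal B_1)\le\eps$. Similarly,
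\[
\xi(\bb)=\sum_{j\le N}x_j(\bb)\,\ind[b_j\notin J]\in[0,1]
\]
vanishes $P$-almost surely, so $\E_{P'}[\xi]\le\eps$.

\emph{The event $\mathcal B_2$.} An active bidder $j$ can report truthfully and replace every recommendation below $\frac1{16}$ by $\frac5{16}$. The new bid never earns a negative amount, and it earns at least $\frac1{16}$ when $\bb$ is regular. The utility she gives up is at most $x_j(\bb)\ind[b_j\notin J]$. Integrate her incentive constraint over $v_j\in I$, a set of probability $q/N$, and sum over $j$. This gives
\[
\tfrac1{16}P'(\mathcal B_2)-\E_{P'}[\xi]\le q\eps,
\]
so $P'(\mathcal B_2)\le17\eps$.

\emph{The event $\mathcal B_3$.} Define
\[
X=\sum_{j\le N:\ b_j\in J}\frac{x_j(\bb)}{4b_j},\qquad
Z=\sum_{j\le N:\ v_j\in I}\frac{U_j(v_j,\bb)}{v_j^2},\qquad
R=\sum_{j\le N:\ b_j\in J}x_j(\bb)\,(v_j-2b_j)^2 .
\]
We have $R\le X-Z+\frac83\xi$ pointwise, as one checks bidder by bidder:
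\begin{itemize}
\item if $b_j\in J$ and $v_j\in I$, then $\frac1{4b_j}-\frac{v_j-b_j}{v_j^2}=\frac{(v_j-2b_j)^2}{4b_jv_j^2}\ge(v_j-2b_j)^2$;
\item if $b_j\in J$ and $v_j=0$, then $\frac1{4b_j}\ge1\ge(2b_j)^2$;
\item if $b_j\notin J$ and $v_j\in I$, then $\frac{v_j-b_j}{v_j^2}\le\frac83$.
\end{itemize}
Under $P$, a weak bidder who wins is almost surely active and bids half her value, so $X=Z$ almost surely. The variable $X\in[0,\frac43]$ depends only on the bids, so its means under $P$ and $P'$ differ by at most $\frac43\eps$. The mean of $Z$ depends only on the interim utilities, so its means differ by at most $q(\frac83)^2\eps\le\eps$. Therefore
\[
\E_{P'}[R]\le\tfrac43\eps+\eps+\tfrac83\eps=5\eps .
\]

Fix $t>0$. On $\mathcal B_3$ bidder $j$ wins. So either $R\ge t^2$, or $\bb$ is regular of type (ii) with $2b_j$ within distance $t$ of an endpoint of a slot. The latter event depends only on the bids, and its $P$-probability is at most $q\cdot8(1+\alpha)\cdot4Kt\le Kt$. By Markov's inequality,
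\[
P'(\mathcal B_3)\le\frac{5\eps}{t^2}+Kt+\eps .
\]
Taking $t=(\eps/K)^{1/3}$ and adding the three bounds proves the claim.
\end{proof}

\subsection{Completing the Proof}

Run $\pi'$ on $\bD'$. The strong bidder's expected gain from replacing $\frac1{16}$ by $\frac14$ is
\[
\E_{P'}[\Gamma L]=\E_{P'}[\Gamma]+\E_{P'}[\Gamma\Lambda]+\E_{P'}\big[\Gamma\cdot(L-1-\Lambda)\big].
\]
The first two terms depend only on the bid distribution. So the first is at least $-2\eps$, and by \eqref{eq:signal} the second is at least $c_0\alpha-6\alpha\eps$. The integrand of the third vanishes outside $\mathcal B$. By the Cauchy--Schwarz inequality and \eqref{eq:chi}, the third term is at least $-(\alpha+3\alpha)\sqrt{P'(\mathcal B)}$.

Now set $\alpha=8\eps/c_0$ and $K=\lfloor c_1/\sqrt\eps\rfloor$. Choose the absolute constants $c_1$ and $\eps_0$ so small that, for all $\eps\le\eps_0$, we have $\alpha\le\frac16$, $K\ge1$, and
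\[
6\eps+4\sqrt{19\eps+6c_1^{2/3}}\le\frac{c_0}2 .
\]
By Claim~\ref{cl:rigid}, $\E_{P'}[\Gamma L]\ge c_0\alpha/2-2\eps=2\eps$. So $\pi'$ is not an $\eps$-communication equilibrium on $\bD'$.

By Claim~\ref{cl:equilibrium}, every output that is correct for $\bD$ contains such a mediator $\pi'$. It is therefore not correct for $\bD'$. Lemma~\ref{lem:testing}, with $d=NK$ and $\kappa=\alpha^2$, gives
\[
m\ge\frac{NK+\ln(1/\delta)}{22\alpha^2}=\Omega\Big(\frac n{\eps^{5/2}}+\frac{\log(1/\delta)}{\eps^2}\Big).
\]

Finally, suppose the output must contain $\pi$ itself. For every $K$, the gain under $\pi$ on $\bD'$ is $\E_P[\Gamma L]=\E_P[\Gamma\Lambda]\ge c_0\alpha>\eps$. Lemma~\ref{lem:testing} then gives $m\ge NK/(22\alpha^2)$ for every $K$, which no finite $m$ satisfies. \qed

\end{document}
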